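# Soft leptogenesis from singlino emission in the NMSSM with a right-handed neutrino superfield

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the zero-temperature CP asymmetry of sneutrino decays in the NMSSM with one right-handed neutrino superfield. We first show that the asymmetry previously attributed to three-body decays in this model is cancelled by channels containing a singlino. This follows from a sum rule valid to all orders in the supersymmetric couplings. We then find a source that does not cancel: the decay of the sneutrino into a right-handed neutrino and a singlino. For a heavy neutrino of mass $M$, it gives an asymmetry of order $Y_N^2/8\pi$, without the factor $m_{\rm soft}^2/M^2$ that suppresses the known vacuum result. For a light neutrino, it gives a lepton asymmetry stored in the neutrino helicity, set by the singlet coupling $\lambda_N^2/2\pi$ and independent of the Yukawa coupling $Y_N$. Neither result needs a resonance or a neutrino trilinear term. We estimate that the observed baryon asymmetry can be obtained with 35 TeV sneutrinos from inflaton decay, a 40 GeV neutrino and a reheating temperature of 1 TeV.

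## I. Introduction

The Universe has a baryon-to-entropy ratio of about $8.7\times10^{-11}$. Leptogenesis [1] traces this excess to the right-handed (RH) neutrinos of the seesaw mechanism. Their decays create a lepton asymmetry, which sphalerons partly convert into baryon number.

In soft leptogenesis [2,3], CP is violated by the soft SUSY breaking terms that mix the RH sneutrino $\tilde N$ with its antiparticle, and one generation is sufficient. In the MSSM the leading lepton and slepton asymmetries cancel at zero temperature. A gaugino contribution independent of $Y_N$ was proposed in Ref. [4], but it cancels too [5,6]. A vacuum asymmetry survives at higher order in the soft terms [7]. Away from resonance, and with trilinear terms proportional to $Y_N$, it is of order $(Y_N^2/4\pi)\,m_{\rm soft}^2/M^2$. With generic trilinear terms it is linear in $Y_N$, and the non-resonant solutions of Ref. [7] have $M\gtrsim10^7$ GeV. Lower scales have been reached with a very small bilinear term [8] or with trilinear terms not suppressed by $Y_N$ [9]. Mixing of left-handed sneutrinos was considered in Ref. [10].

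In the NMSSM [11], the singlet that generates the $\mu$ term can also generate $M$. Abdallah, Kumar and Saha [12] argued that a three-body decay into the singlet scalar then lifts the vacuum cancellation at leading order in the soft terms. They also proposed that the required phase could come from the singlet vacuum expectation value (vev). Their solutions have sneutrino masses of $10^7$–$10^8$ GeV.

In this work we show that this three-body asymmetry vanishes once all final states are included. We replace it by an asymmetry from the on-shell $N$–singlino intermediate state, which to our knowledge has not been considered. Several ingredients are borrowed. Singlet-scalar cuts were used with two neutrino generations in Ref. [13]. The helicity of a light Majorana neutrino acts as a lepton number in Refs. [14,15]. The transfer of charge between RH neutrinos and the plasma underlies Dirac and wash-in leptogenesis [16].

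The model is set up in Sec. II and the asymmetries are derived in Sec. III. Sec. IV collects the constraints, Sec. V gives the baryon yield, and Sec. VI concludes. The asymmetries are one-loop calculations to a stated order. The baryon yield is an analytic estimate and assumes non-thermal sneutrino production.

## II. Model

We use the model of Ref. [12]. The relevant superpotential and soft terms are

$$W\supset\lambda \hat S\hat H_u\hat H_d+\frac{\kappa}{3}\hat S^3+Y_N\hat N\hat L\hat H_u+\lambda_N\hat S\hat N\hat N, \tag{1}$$

$$-\mathcal L_{\rm soft}\supset m_S^2|S|^2+\tilde m^2|\tilde N|^2+\Big(\frac{\kappa}{3}A_\kappa S^3+\lambda_NA_\lambda S\tilde N^2+Y_NA_N\tilde N\tilde LH_u+{\rm h.c.}\Big). \tag{2}$$

The couplings in $W$ are real and positive. Electroweak symmetry is unbroken and $\langle S\rangle=v_Se^{i\delta}$.

Since $W$ is cubic, we can rotate all scalars by $e^{i\delta}$ and all chiral fermions by $e^{-i\delta/2}$. This makes the vev real and multiplies every trilinear soft term by $e^{3i\delta}$. We write $S=v_S+\sigma$, with $\sigma=(\sigma_1+i\sigma_2)/\sqrt2$, and define

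$$y=2\lambda_N,\quad M=yv_S,\quad m=2\kappa v_S,\quad A=A_Ne^{3i\delta},\quad B=A_\lambda e^{3i\delta}+\kappa v_S=|B|e^{i\phi}. \tag{3}$$

Here $m$ is the mass of the singlino $\tilde S$. Stationarity of the potential requires $A_\kappa e^{3i\delta}$ to be real. Then $\sigma_1$ and $\sigma_2$ do not mix, and

$$m_1^2=m^2+\kappa v_SA_\kappa e^{3i\delta},\qquad m_2^2=-3\kappa v_SA_\kappa e^{3i\delta}. \tag{4}$$

### A. Terms relevant for the asymmetry

In two-component notation,

$$\begin{aligned}-\mathcal L\supset{}&\big(\tilde m^2+|M+y\sigma|^2\big)|\tilde N|^2+\Big\{\tfrac12MB\tilde N^2+y\tilde N\tilde SN+\tfrac12(M+y\sigma)NN+\big(\tfrac m2+\kappa\sigma\big)\tilde S\tilde S\\&+Y_N\big[(M+y\sigma^*)\tilde N^*+A\tilde N\big]\tilde LH_u+Y_N\tilde NL\tilde H_u+Y_NN\big(LH_u+\tilde L\tilde H_u\big)+{\rm h.c.}\Big\}.\end{aligned} \tag{5}$$

There are also vertices $\sigma\tilde N^2$ and $\sigma^*\tilde N^2$ of order $y\,m_{\rm soft}$. The term $y\tilde N\tilde SN$ was omitted in Ref. [12], and all our results come from it.

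The real mass eigenstates are defined by

$$\tilde N=u_+\tilde N_++u_-\tilde N_-,\qquad u_+=\frac{e^{-i\phi/2}}{\sqrt2},\quad u_-=iu_+,\qquad m_\pm^2=m_0^2\pm M|B|, \tag{6}$$

where $m_0^2=M^2+\tilde m^2$.

## III. CP asymmetry

Let $\varepsilon$ be the mean lepton number produced per sneutrino, starting from equal numbers of $\tilde N_+$ and $\tilde N_-$. We assume that their mass splitting is much larger than their widths.

Let $c$ be the tree amplitude into a state $f$ with $L=+1$, so that $c^*$ is the amplitude into $\bar f$. Unitarity fixes the absorptive one-loop terms $ic'$ and $ic'^*$, and

$$|c+ic'|^2-|c^*+ic'^*|^2=-4\,{\rm Im}(c^*c'),\qquad c'=\sum_X\frac{\beta}{16\pi}T_{fX}\,c_X. \tag{7}$$

The sum runs over open two-body states $X$, with tree decay amplitude $c_X$, momentum $p$ and $\beta=2p/\sqrt s$. The quantity $T_{fX}$ is the $J=0$ tree amplitude for $X\to f$.

### A. Three-body decays

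The asymmetry of Ref. [12] is a mixing factor times the lepton-number-weighted width $\sum_fL_f\,\Gamma(\tilde N\to f)$. Its leading term is evaluated in the supersymmetric limit, where the soft terms and $\kappa v_S$ are neglected. We now show that the weighted width vanishes in that limit, at order $Y_N^2$ and to all orders in the other supersymmetric couplings. A supersymmetric singlet mass may be used as an infrared regulator.

Write the Hamiltonian as $H_0+V$, where $V$ is linear in $Y_N$. Under $H_0$ the neutrino multiplet is stable, and the lepton number $\mathsf L$ of the MSSM fields is conserved and commutes with the supercharges $Q_0$. Let $P$ project on the four states of the multiplet at rest. The weighted width matrix is

$$\Gamma^L=2\pi\,PV\,\mathsf L\,\delta(H_0-M)\,VP. \tag{8}$$

Let $Q_1$ be the first-order correction to a supercharge. Supersymmetry gives $[Q_0,V]=-[Q_1,H_0]$, which vanishes between states of equal energy. Hence $\Gamma^L$ commutes with every $Q_0$. The four states form an irreducible representation of the supercharge algebra, so Schur's lemma gives $\Gamma^L=\gamma\,\mathbb 1$ with $\gamma$ real. CPT preserves $H_0$, $V$ and $P$ and reverses $\mathsf L$. Therefore $\gamma=-\gamma$, and

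$$\Gamma^L=0. \tag{9}$$

The cancellation can be seen explicitly at tree level with a massless singlet multiplet. Let $q$ be the momentum of the lepton–Higgs pair and $k$ that of the singlet. Put $D=q^2-M^2=-2k\cdot q$. The squared amplitudes from Eq. (5), averaged over the orientation of the pair and in units of $2y^2Y_N^2$, are:

| Emitted particle | Pair | $L$ | Squared amplitude |
|---|---|---|---|
| $\sigma^*$ | $\tilde LH_u$ | $+1$ | $(1+M^2/D)^2=q^4/D^2$ |
| $\sigma$ | $\tilde LH_u$ | $+1$ | $M^4/D^2$ |
| $\sigma$ or $\sigma^*$ | $\bar L\bar{\tilde H}_u$ | $-1$ | $2M^2q^2/D^2$ |
| singlino | $LH_u$, $\tilde L\tilde H_u$ | $+1$ | $q^2(2k\cdot q)/D^2$ |
| singlino | their conjugates | $-1$ | $M^2(2k\cdot q)/D^2$ |

In the first row, $1$ is the contact vertex and $M^2/D$ is the sneutrino pole. The last two rows come from the momentum and mass terms of the $N$ propagator.

Weighted by $L$, the scalar rows sum to $(q^2-M^2)^2/D^2=1$. This equals the contact term kept in Ref. [12]. The singlino rows sum to $-1$, so the total vanishes at every $q^2$. The terms proportional to $|A_N|^2$ and $\tilde m^2$ in Ref. [12] survive, but they are already present in the MSSM [7].

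### B. The singlino cut

Soft terms can open the decay $\tilde N_i\to N\tilde S$. Its two helicity states, $\uparrow$ and $\downarrow$, have both helicities positive or both negative. Their amplitudes are $\mathcal M_i$ and $\mathcal M_i^*$, where

$$\mathcal M_i=y\,(u_iw_+-u_i^*w_-),\qquad w_\pm=\sqrt{(E_N\pm p)(E_S\pm p)}. \tag{10}$$

The relative sign makes a real coupling pure $P$ wave. We have $w_+w_-=mM$, $w_+^2+w_-^2=s-m^2-M^2$ and $w_+^2-w_-^2=s\beta$. It follows that

$$2|\mathcal M_\pm|^2=y^2\big(s-m^2-M^2\mp2mM\cos\phi\big),\qquad \mathcal M_+^*\mathcal M_-=-y^2mM\sin\phi+\tfrac i2y^2s\beta. \tag{11}$$

The pair $N\tilde S$ can rescatter through the other sneutrino. By Eq. (7), this gives $c'_\pm=\pm\zeta\,c_\mp$ for any final state, with

$$\zeta=\frac{\beta}{16\pi}\,\frac{2\,{\rm Re}(\mathcal M_+^*\mathcal M_-)}{m_-^2-m_+^2}=\frac{y^2\beta}{16\pi}\,\frac{m\sin\phi}{|B|}. \tag{12}$$

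The phase $\phi$ is the phase of $B$ relative to the singlino mass. Neither $Y_N$ nor $A_N$ enters $\zeta$.

### C. $\tilde N$ decays with a heavy neutrino

First take $M\gg m_{\rm soft}$, with $m$, $|B|$ and $\mu=\lambda v_S$ of order $m_{\rm soft}$. This is the hierarchy of the leading-order analysis in Ref. [12], and $L$ is counted in leptons and sleptons as it is there.

The masses are $m_\pm\simeq M\pm|B|/2$. For $x\equiv2m/|B|<1$, the cascade $\tilde N_+\to N\tilde S$, $N\to\tilde N_-\tilde S$ is open. Both steps have $\beta=|B|\sqrt{1-x^2}/M$. Each state also decays to leptons with width $\Gamma_Y=Y_N^2M/4\pi$.

**Decay of $\tilde N_+$.** In units of $Y_N$, the $L=+1$ amplitudes are $c_i=Mu_i+A^*u_i^*$ for scalars and $c_i=\sqrt s\,u_i^*$ for fermions. Thus

$$\sum_f{\rm Im}(c_+^*c_-)=\tfrac12\big(M^2-|A|^2-m_+^2\big)\simeq-\tfrac12M|B|. \tag{13}$$

Phase space and isospin supply a factor $Y_N^2/8\pi M$. Equations (7) and (11)–(13) then give a weighted width $2\Delta$ and a singlino width $2\Gamma_0$, where

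$$\Delta=\frac{Y_N^2}{4\pi}\,\frac{y^2\beta\,m\sin\phi}{32\pi},\qquad \Gamma_0=\frac{y^2\beta|B|}{32\pi}(1-x\cos\phi). \tag{14}$$

**Decay of $N$.** Put $g=yu_-$. In four-component notation, the $\tilde N_-\tilde S$ cut changes the inverse propagator to

$$\gamma\cdot q-M+\frac{i\beta}{16\pi}\Big[|g|^2\frac{E_S}{M}\,\gamma\cdot q+m\,{\rm Re}\,g^2-i\gamma_5\,m\,{\rm Im}\,g^2\Big]. \tag{15}$$

Here $E_S=|B|/2$ and $g^2=-y^2e^{-i\phi}/2$. The first two terms in the bracket give the width $\Gamma_0$. The third multiplies the on-shell spinor by $1+\theta\gamma_5$, with $\theta=\beta m\,{\rm Im}\,g^2/32\pi M$. The right-handed component decays to $L=+1$ and the left-handed one to $L=-1$. The weighted width is therefore $2\theta\,\Gamma_Y=\Delta$.

**Other cuts.** The cut $\tilde N_+\to\tilde N_-\sigma_1$ could contribute at the same order. The rescattering amplitude is proportional to

$$T=\frac{\sqrt2\,yM}{2M|B|}\,c_-+\frac{y}{\sqrt2}\,u_-,$$

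where the contact term is present only for scalar final states. By Eq. (13),

$$\sum_f{\rm Im}(c_+^*T)=-\frac{yM}{2\sqrt2}+\frac{yM}{2\sqrt2}=0.$$

For $\sigma_2$ the large cubic vertex is absent, and the contact term gives ${\rm Im}(iu_+^*u_-)=0$. The scalar emission widths are smaller than $\Gamma_0$ by $m_{\rm soft}/M$, and $\lambda=y\mu/M$ is similarly suppressed. Cuts through MSSM pairs contribute at most $\mathcal O(Y_N^2m_{\rm soft}/M)$ [7].

**The cascade.** An $N$ yields lepton number $\ell=\Delta/(\Gamma_0+\Gamma_Y)$. An $\tilde N_+$ yields $(2\Delta+2\Gamma_0\ell)/(2\Gamma_0+\Gamma_Y)=2\ell$, and an $\tilde N_-$ yields none. At one loop, therefore,

$$\boxed{\;\varepsilon=\frac{Y_N^2}{8\pi}\,\frac{x\sin\phi}{1-x\cos\phi}\,\frac{\Gamma_0}{\Gamma_0+\Gamma_Y}+\mathcal O\Big(Y_N^2\frac{m_{\rm soft}}{M}\Big).\;} \tag{16}$$

The weighted width $\Delta$ vanishes in the supersymmetric limit, as Eq. (9) requires. However, $\Gamma_0$ vanishes at the same rate. When $\Gamma_0\gtrsim\Gamma_Y$, no power of $m_{\rm soft}/M$ remains in $\varepsilon$.

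### D. $\tilde N$ decays with a light neutrino

Now let $y$ be small at fixed $v_S$, with $Y_N\ll y$ and $m_0>m$. The neutrino is then light, and $\tilde N\to N\tilde S$ is the dominant decay. We assign $L=\pm1$ to an $N$ of helicity $\pm\frac12$. The Yukawa interaction conserves this charge while $N$ is relativistic [14,15].

We compute $\varepsilon$ to order $y^2$, counting $M=yv_S$ as first order. The decay $\tilde N_+\to\tilde N_-\sigma_k$ is closed, so the only cut at this order is $N\tilde S$. Helicity-conserving rescattering gives $c'$ a real multiple of $c$ and drops out of Eq. (7). The helicity flip $T_{\uparrow\downarrow}$ has three sources.

**The $s$ channel.** Equations (7), (11) and (12) give the same result for both eigenstates:

$$\varepsilon_\pm^{\rm pole}=-2\zeta,\qquad \beta=1-m^2/s. \tag{17}$$

As a check, Eq. (11) gives $|\Gamma_{12}|=y^2\beta mM/8\pi m_0$, while $|M_{12}|=M|B|/2m_0$. The standard untagged mixing asymmetry $\frac12|\Gamma_{12}/M_{12}|\,|\sin\phi|$ then equals $2|\zeta|$.

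**The $u$ channel.** Sneutrino exchange flips the helicity only through an insertion of $M$ or $MB$. It is of order $y^3$ and can be dropped.

**The $t$ channel.** Singlet exchange has coupling $y\kappa$. At scattering angle $\vartheta$, each fermion line flips with a factor $2E\sin(\vartheta/2)$ for $\sigma_1$ and $2ip\sin(\vartheta/2)$ for $\sigma_2$. Averaging over angles,

$$T_{\uparrow\downarrow}=-4y\kappa\,\big(E_NE_SI_1-p^2I_2\big),\qquad I_k=\int_0^1\frac{z\,dz}{m_k^2+4p^2z}. \tag{18}$$

The overall sign is fixed at threshold. There the attractive $\sigma_1$ exchange acts only in the $S$ wave, which is the combination $\uparrow-\downarrow$. Up to terms in $M^2$,

$$\frac{\beta}{16\pi}T_{\uparrow\downarrow}=-\frac{y\kappa}{4\pi}J(s),\qquad J(s)=\frac{\beta^2}{4}\big[(s+m^2)I_1-(s-m^2)I_2\big], \tag{19}$$

with $4p^2=s\beta^2$.

Let $\xi=w_-/w_+\simeq mM/(m_0^2-m^2)$. To first order in $\xi$, Eq. (10) gives ${\rm Im}(\mathcal M_\pm^*/\mathcal M_\pm)=\pm\sin\phi+\xi\sin2\phi$. Hence

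$$\varepsilon_\pm^{\rm vertex}=\frac{y\kappa}{2\pi}\,J(m_\pm^2)\,\big(\pm\sin\phi+\xi\sin2\phi\big). \tag{20}$$

The terms linear in $y$ cancel in the average over the two eigenstates. We expand $J(m_0^2\pm M|B|)$, use $\kappa M=ym/2$, and add Eq. (17). The complete one-loop asymmetry at order $\lambda_N^2$ is

$$\boxed{\;\varepsilon=-\frac{\lambda_N^2}{2\pi}\,m\sin\phi\left[\frac{\beta}{|B|}-2|B|\frac{dJ}{ds}-\frac{4m\cos\phi}{s-m^2}\,J\right]_{s=m_0^2}.\;} \tag{21}$$

This vacuum asymmetry is independent of $Y_N$ and $A_N$. It does not conflict with Eq. (9), because supersymmetry is badly broken in the neutrino multiplet and $L$ now includes the helicity of $N$.

## IV. General constraints

The charge in Eq. (21) must reach the SM leptons before the sphalerons freeze out at $T_{\rm sph}\simeq132$ GeV. We assume that the sneutrinos are produced at a reheating temperature $T_R\ll m$. We take the plasma to contain the SM particles and the higgsinos, so that $H=T^2/M_0$ with $M_0\simeq7\times10^{17}$ GeV. The neutrinos have mean momentum $k$ at $T_R$.

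- **Separated states.** We need $M|B|/m_0\gg\Gamma_{\tilde N}=y^2m_0\beta^2/16\pi$. The expansion in Sec. III D also needs $mM$ and $M|B|$ to be much smaller than $m_0^2-m^2$.

- **Neutrino mass.** We fix $Y_N^2=m_\nu M/(174\ {\rm GeV})^2$ with $m_\nu=0.05$ eV.

- **Washout by the Majorana mass.** Ref. [15] gives a lepton-number-violating reaction density of $3.35\times10^{-3}\,Y_N^2M^2T^2$ from Higgs decay. We divide by the equilibrium density per helicity, $0.091\,T^3$, and integrate over time. This gives the damping exponent
$$W_M\simeq0.012\,Y_N^2M^2M_0/T_{\rm sph}^3. \tag{22}$$

- **Washout by singlet exchange.** For $m_1=m_2$, annihilation of two neutrinos into higgsinos has amplitude $y\lambda s/m_1^2$. Helicity flip on a higgsino has amplitude $y\lambda t/m_1^2$. With $n_h$ neutrinos of each helicity per unit volume, the rates are
$$\Gamma_{\rm ann}=\frac{y^2\lambda^2n_hk^2}{3\pi m_1^4},\qquad\Gamma_{\rm flip}\simeq0.02\,\frac{y^2\lambda^2kT^4}{m_1^4}. \tag{23}$$
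Each damps the asymmetry at twice its rate and scales as $T^5$. The exponent is thus $W_S=\frac23(\Gamma_{\rm ann}+\Gamma_{\rm flip})/H$, evaluated at $T_R$. The corresponding Higgs processes are smaller by about $\Lambda^2/s$, where $\lambda\Lambda$ is the $\sigma|H|^2$ coupling.

- **Inverse decays.** The rate of $N\tilde S\to\tilde N$ is at most $y^2(m_0^2-m^2)\,T\,e^{-m/T}/16\pi k^2$. It must be smaller than $H$.

### A. A simpler form for $\varepsilon$

When $|B|$ is well below $m$ and the singlet scalar masses, the first term of Eq. (21) dominates:

$$\varepsilon\simeq\frac{\lambda_N^2}{2\pi}\Big(1-\frac{m^2}{m_0^2}\Big)\,{\rm Im}\,\frac{2\kappa v_S}{A_\lambda e^{3i\delta}+\kappa v_S}. \tag{24}$$

## V. Results and discussions

### A. Case 1: heavy neutrino

We take the values $\lambda_N=1$, $v_S=10^7$ GeV and $Y_N=10^{-4.8}$ used in Ref. [12], with $|B|=2$ TeV and $x=\cos\phi=0.7$. Then $\Gamma_0\simeq7\,\Gamma_Y$, and Eq. (16) gives $|\varepsilon|\simeq9\times10^{-12}$.

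For TeV soft terms, this is about eight orders of magnitude above the MSSM vacuum asymmetry. It is still too small to explain the baryon asymmetry at this point. It also applies only if the singlino bath is colder than $|B|$.

### B. Case 2: light neutrino

Suppose that an inflaton $\Phi$ decays dominantly through a coupling $\Phi|\tilde N|^2$. In the sudden-decay approximation, the sneutrino yield is $3T_R/2m_\Phi$. The sneutrinos decay promptly, and the singlinos then decay to a higgsino and a Higgs boson.

The neutrinos pass their lepton number to the plasma by Yukawa scattering. There are three top-quark processes, each with $\sum|\mathcal M|^2=6Y_N^2h_t^2$ [17]. For a neutrino of momentum $k'$, neglecting final-state blocking, they give

$$\gamma_t=\frac1{2k'}\int\frac{d^3q}{(2\pi)^32q}\,f_F(q)\,\frac{18Y_N^2h_t^2}{8\pi}=\frac{3Y_N^2h_t^2T^2}{128\pi k'}. \tag{25}$$

The thermal average of this rate reproduces the quark term of Ref. [17], with 3 in place of its coefficient 2.52. Gauge processes are several times faster [17], so keeping only $\gamma_t$ underestimates the transfer.

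We set $k'=kT/T_R$ and stop the transfer at the electroweak crossover, $T_c=160$ GeV. The transferred fraction is

$$\eta=1-\exp\Big[-\frac{3Y_N^2h_t^2M_0}{128\pi k}\Big(\frac{T_R}{T_c}-1\Big)\Big], \tag{26}$$

and the baryon-to-entropy ratio is

$$Y_{\Delta B}\simeq-a\,\varepsilon\,\frac{3T_R}{2m_\Phi}\,\eta\,e^{-W_M-W_S}. \tag{27}$$

We take $a=1/4$ rather than $28/79$, to allow for charge absorbed by thermally produced neutrinos.

Consider the point

$$\begin{gathered}v_S=25\ {\rm TeV},\quad\kappa=0.6,\quad\lambda=0.01,\quad\lambda_N=8\times10^{-4},\quad m_0=35\ {\rm TeV},\quad\delta=0,\\ A_\kappa=-15\ {\rm TeV},\quad A_\lambda=(-15+3i)\ {\rm TeV},\quad A_N=0,\quad m_\Phi=75\ {\rm TeV},\quad T_R=1\ {\rm TeV}.\end{gathered} \tag{28}$$

We take the second Higgs doublet and the other superpartners, apart from the higgsinos, to lie at or above 15 TeV. We also assume $\Lambda\sim1$ TeV and use $h_t^2=0.7$. The derived quantities are:

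| Quantity | Value |
|---|---|
| $M$, $\mu$ | 40 GeV, 250 GeV |
| $m$, $m_1=m_2$ | 30 TeV, 26 TeV |
| $B$ | $3i$ TeV |
| $(m_+-m_-)/\Gamma_{\tilde N}$ | $3\times10^4$ |
| $\varepsilon$ | $-2.7\times10^{-7}$ |
| $Y_N^2$ | $6.6\times10^{-14}$ |
| $k$, $n_h$ | 5.0 TeV, $0.5\,T^3$ |
| $\eta$ | 0.22 |
| $W_M$, $W_S$ | 0.4, 0.5 |
| $Y_{\Delta B}$ | $1.2\times10^{-10}$ |

The vertex terms change $\varepsilon$ by less than 1%. So does the phase-space difference between the $\tilde N_+$ and $\tilde N_-$ abundances. The inverse decay rate is below $10^{-4}H$. Equation (23) gives $W_S=0.37$, which we have raised to 0.5 to allow for the momentum dependence of the singlet propagator.

The yield should be trusted only to a factor of a few, since we have not solved momentum-dependent kinetic equations. Such a factor can be absorbed in $B$, because $\varepsilon\propto1/|B|$ and the point lies four orders of magnitude from resonance. The only cancellation used in $B$ is the mild one $|B|=0.2\,\kappa v_S$.

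The sneutrino mass is more than two orders of magnitude below those of the non-resonant solutions in Refs. [7,12]. The temperature is four orders of magnitude lower.

### C. Case 3: real parameters

For real $A_\kappa\neq0$, stationarity forces $\sin3\delta=0$, in line with the no-go theorem of Ref. [18]. The spontaneous phase proposed in Ref. [12] therefore does not arise at tree level in Eq. (2).

Soft breaking of $\mathbb Z_3$ is known to evade this theorem [19]. We add the real term $\frac12b_S(S^2+{\rm h.c.})$ to the potential, with $b_S>0$ small and $A_\kappa<0$. It lowers the minima near $\delta=\pm2\pi/3$ relative to $\delta=0$, and shifts them according to

$$\kappa|A_\kappa|v_S\sin3\delta=b_S\sin2\delta. \tag{29}$$

Thus $\sin3\delta\neq0$. The induced $\sigma_1$–$\sigma_2$ mixing affects only the vertex terms, so Eq. (24) still holds.

The real values $A_\lambda=-15.3$ TeV and $b_S\simeq56\ {\rm TeV}^2$ give $\delta\simeq2.03$ and $B\simeq3i$ TeV. They reproduce the asymmetry of Case 2, provided that inflation selects this vacuum over its CP conjugate.

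## VI. Conclusion

Three-body decays do not generate a leading-order soft leptogenesis asymmetry in the NMSSM. Supersymmetry and CPT force the lepton-number-weighted width to vanish in the supersymmetric limit, and singlino emission supplies the cancelling terms.

The singlino also supplies a vacuum asymmetry of its own. For a heavy neutrino, Eq. (16) is larger than the MSSM result with proportional trilinear terms by a factor of order $M^2/m_{\rm soft}^2$. For a light neutrino, Eq. (21) removes the Yukawa suppression altogether. Our estimate shows that the latter can account for the baryon asymmetry with one generation, no resonance, $A_N=0$ and $T_R\simeq1$ TeV. A full kinetic treatment, including the further generations needed for oscillation data, remains to be done.
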